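\documentclass[12pt]{article}
\usepackage{amsmath,cite}
\newcommand{\sla}[1]{#1\hspace{-0.5em}/}

\begin{document}

\begin{center}
{\Large\bf Semileptonic charm decay in the $B_c$-meson:\\[2mm]
testing the spectator model without wave functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the spectator approximation and the Ward identities fix all four
$B_c\to B_s^*$ form-factors in terms of the two $B_c\to B_s$ form-factors and
the masses $m_c$, $m_s$. The result holds for arbitrary wave functions, at all
recoils and to all orders in $1/m_c$. Two of the relations contain no parameter
and so test the approximation itself. With lattice input and
$m_c-m_s=1.0$--$1.5$~GeV, the ratio of the $B_s^*$ and $B_s$ semileptonic rates
is $2.3$--$1.4$, against $2.4$ from leading-order spin symmetry. Lattice data
on $\Lambda_c\to\Lambda$ favour the lower end. We also show that a vertex
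requirement removes the kaon backgrounds to the like-sign dilepton signal while
keeping 99\% of it, where a dilepton mass cut keeps 11\%.
\end{abstract}

\clearpage

The charm quark in the $B_c$-meson is now known to decay, quite often, before
its partner does. The LHCb collaboration has observed $B_c\to B_s\pi$ and finds
it about ninety times as frequent as $B_c\to J/\psi\,\pi$~\cite{lhcb}. The
theoretically cleaner modes
\begin{equation}
 B_c^+\longrightarrow B_s^{(*)}\,\ell^+\nu_\ell
 \label{signal}
\end{equation}
have, to our knowledge, not been seen. Choudhury, Kundu and
Mukhopadhyaya~\cite{ckm} proposed to isolate them through a $D_s$ accompanied
by like-sign dileptons, and to use their summed branching fraction ${\cal B}$
as a test of the spectator approximation. Related cascades were studied in
Ref.~\cite{ckm2}.

Such a test requires one to know what the approximation predicts. The
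form-factors of Ref.~\cite{ckm} change by about 50\% with the choice of wave
function, and relativistic models~\cite{models} make choices of their own. A
disagreement with data would thus rule out only one model. For $B_c\to B_s$,
lattice QCD has since removed the problem~\cite{hpqcd}. For the larger mode,
$B_c\to B_s^*$, the most precise prediction we know is that of Colangelo,
De~Fazio and Loparco~\cite{cdl}. They combine the lattice results with the spin
symmetry of Jenkins {\em et al.}~\cite{jlms} and find
$Br(B_c\to B_s^*e\nu)=3.2(1)\%$. This is of leading order in $1/m_c$, and the
quoted error does not include the higher orders. Stech and Soares~\cite{stech}
derived quark-model relations that are free of the wave functions, but they did
so by evaluating the quark current at the peak of the overlap. That discards
the transverse motion of the quarks.

In this note we keep both the transverse motion and all orders in $1/m_c$. The
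transverse motion turns out to enter through a single function. This function
obeys a first-order differential equation whose source is known from
$B_c\to B_s$, so the wave functions can be eliminated altogether. We derive
this result first, then give the rates, and finally return to the dilepton
signal. Lepton masses are neglected, and branching fractions are per lepton
flavour. All numbers follow from the formulae given; no simulation is used.

Let $M$, $m$ and $m_*$ be the masses of the $B_c$, $B_s$ and $B_s^*$, and let
$v$, $v'$ be the initial and final four-velocities. Put
\[
 w=v\cdot v',\qquad t=\frac{w-1}{w+1},\qquad
 \rho=\frac{M-m}{M+m},\qquad \rho_*=\frac{M-m_*}{M+m_*}.
\]
With the square roots of the meson masses divided out, the matrix elements have
the usual parametrization~\cite{neubert}
\begin{equation}
\begin{split}
 \langle B_s|\bar s c|B_c\rangle&=(w+1)\,h_S,\\
 \langle B_s|\bar s\gamma^\mu c|B_c\rangle&=h_+(v+v')^\mu+h_-(v-v')^\mu,\\
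 \langle B_s^*|\bar s\gamma_5c|B_c\rangle&=-(\epsilon^*\!\cdot v)\,h_P,\\
 \langle B_s^*|\bar s\gamma^\mu c|B_c\rangle&=
   ih_V\,\varepsilon^{\mu\nu\alpha\beta}\epsilon^*_\nu v'_\alpha v_\beta,\\
 \langle B_s^*|\bar s\gamma^\mu\gamma_5c|B_c\rangle&=
   (w+1)h_{A_1}\epsilon^{*\mu}
   -(\epsilon^*\!\cdot v)(h_{A_2}v^\mu+h_{A_3}v'^\mu).
\end{split}
\label{ff}
\end{equation}
It is convenient to trade $h_{A_2}$ and $h_{A_3}$ for
\[
 \tilde h_+=h_{A_1}+\tfrac12(w-1)(h_{A_1}+h_{A_2}-h_{A_3}),\qquad
 \tilde h_-=\tfrac12(w+1)(h_{A_2}+h_{A_3}-h_{A_1}).
\]

By the {\em spectator approximation} we mean the following. The current acts on
one quark. The rest of the meson keeps its momentum $k$, and its only spin is
that of the $\bar b$, which takes no part in the binding. Covariance and parity
then allow the active quark the wave function $(\phi+\chi\sla{k})u(v)$, where
$\phi$ and $\chi$ are arbitrary functions of $k^2$ and $k\cdot v$. In the trace
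formalism~\cite{neubert},
\begin{equation}
 \langle B_s^{(*)}|\bar s\Gamma c|B_c\rangle=\int\! d\mu(k)\,
 {\rm Tr}\left[X\,\frac{1+\sla{v}'}{2}\,(\phi'+\chi'\sla{k})\,\Gamma\,
 (\phi+\chi\sla{k})\,\frac{1+\sla{v}}{2}\,\gamma_5\right].
 \label{spec}
\end{equation}
Here $X=\gamma_5$ for the $B_s$ and $X=\sla{\epsilon}^*$ for the $B_s^*$. The
functions $\phi'$, $\chi'$ depend on $k^2$ and $k\cdot v'$ and are common to
the two. The measure $d\mu$ is any Lorentz-invariant one. We assume only that
the wave functions are smooth and fall fast enough for differentiation under
the integral. The relations below are linear, so sums of terms like
(\ref{spec}) are also covered. For a static $\bar b$, eq.~(\ref{spec}) includes
the Dirac equation in every central potential. The case $\chi=0$ is the spin
symmetry of Refs.~\cite{jlms,cdl}.

The integral in eq.~(\ref{spec}) contains at most two powers of $k$. The linear
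terms are combinations of $v$ and $v'$, and the quadratic one is
\begin{equation}
 \int\! d\mu\,\chi'\chi\,k^\alpha k^\beta=\zeta\,g^{\alpha\beta}
 +a_3(v^\alpha v'^\beta+v'^\alpha v^\beta)
 +a_4v^\alpha v^\beta+a_5v'^\alpha v'^\beta .
 \label{tensor}
\end{equation}
Between the projectors, a factor $\sla{v}'$ on the far left or $\sla{v}$ on the
far right equals unity. The effect of the binding is therefore the replacement
\begin{equation}
 \Gamma\ \longrightarrow\ a_0\Gamma+a_1\sla{v}\,\Gamma+a_2\Gamma\sla{v}'
 +a_3\sla{v}\,\Gamma\sla{v}'+\zeta\,\gamma^\alpha\Gamma\gamma_\alpha ,
 \label{replace}
\end{equation}
with coefficients that depend on $w$ but not on $\Gamma$. The central
observation is that two of them are related, whatever the wave functions:
\begin{equation}
 a_3=\frac{d\zeta}{dw}.
 \label{key}
\end{equation}

To prove this, choose $z$ and $n$ orthogonal to each other and to $v$, with
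$z^2=n^2=-1$ and $v'=v\cosh\theta+z\sinh\theta$. Let
$z'=dv'/d\theta=v\sinh\theta+z\cosh\theta$. Contracting eq.~(\ref{tensor})
gives
\begin{equation}
\begin{split}
 \int\! d\mu\,\chi'\chi\,(k\cdot n)^2&=-\zeta,\\
 \int\! d\mu\,\chi'\chi\,(k\cdot z')(k\cdot z)&=
   -\zeta\cosh\theta-a_3\sinh^2\theta .
\end{split}
\label{contract}
\end{equation}
The first line shows that $\zeta$ measures the transverse motion. Let $L$
generate rotations of $k$ in the $z$--$n$ plane, with $L(k\cdot z)=k\cdot n$
and $L(k\cdot n)=-k\cdot z$. Then $L\chi=0$ and
$L\chi'=\dot\chi'\,(k\cdot n)\sinh\theta$, where the dot denotes
$\partial/\partial(k\cdot v')$. The measure is invariant, so $L$ may be
integrated by parts. Hence
\begin{align*}
 \sinh\theta\,\frac{d\zeta}{d\theta}
 &=-\sinh\theta\int\! d\mu\,\dot\chi'\chi\,(k\cdot z')(k\cdot n)^2
  =-\int\! d\mu\,(L\chi')\,\chi\,(k\cdot z')(k\cdot n)\\
 &=\int\! d\mu\,\chi'\chi\left[(k\cdot n)^2\cosh\theta
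   -(k\cdot z')(k\cdot z)\right]=a_3\sinh^2\theta ,
\end{align*}
the last step following from eq.~(\ref{contract}). Since $w=\cosh\theta$, this
is eq.~(\ref{key}).

Now anticommute $\sla{v}$ to the right and $\sla{v}'$ to the left in
eq.~(\ref{replace}). The matrices $1$ and $\gamma_5$ are simply multiplied by
$h_S$ and $h_P$, while
\begin{align*}
 \gamma^\mu&\longrightarrow h_V\gamma^\mu+2(a_1+a_3)v^\mu+2(a_2+a_3)v'^\mu,\\
 \gamma^\mu\gamma_5&\longrightarrow
  \left[h_{A_1}\gamma^\mu+2(a_1-a_3)v^\mu-2(a_2-a_3)v'^\mu\right]\gamma_5 .
\end{align*}
The traces of the unmodified matrices are the structures of eq.~(\ref{ff}) with
$h_-=h_{A_2}=0$ and all other $h$ equal to one. Collecting terms, we find
\begin{equation}
\begin{aligned}
 h_S&=a_0+a_1+a_2+(2w-1)a_3+4\zeta, &\quad h_{A_1}&=h_S-2\zeta,\\
 h_V&=a_0-a_1-a_2-(2w+1)a_3-2\zeta, & h_P&=h_V-2\zeta,\\
 h_+&=h_V+(w+1)(a_1+a_2+2a_3), & h_{A_2}&=2(a_1-a_3),\\
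 h_-&=(w+1)(a_1-a_2), & h_{A_3}&=h_{A_1}-2(a_2-a_3).
\end{aligned}
\label{list}
\end{equation}
In particular $h_+=a_0+w(a_1+a_2)+a_3-2\zeta$. The axial form-factors are
therefore
\begin{equation}
 h_{A_1}=h_S-2\zeta,\qquad \tilde h_+=h_++4\zeta,\qquad \tilde h_-=h_- .
 \label{axial}
\end{equation}
The same list gives $h_S-h_+=-(w-1)(a_1+a_2+2a_3)+4(w-1)a_3+6\zeta$. By
eq.~(\ref{key}), this is a differential equation:
\begin{equation}
 4(w-1)\frac{d\zeta}{dw}+6\zeta=h_S-h_+-t\,(h_V-h_+).
 \label{ode}
\end{equation}
Eliminating $h_S$ and $\zeta$ leaves two relations among the vector and axial
form-factors alone,
\begin{equation}
 \tilde h_-=h_-,\qquad
 \frac{d}{dw}\left[(w-1)(\tilde h_+-h_+)\right]=h_{A_1}-h_+-t\,(h_V-h_+).
 \label{null}
\end{equation}
They contain no parameter. A violation of either, in data or on the lattice,
cannot be repaired by any choice of potential or of quark masses.

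To determine the form-factors completely, we impose the Ward identities
$q_\mu\langle\bar s\gamma^\mu c\rangle=(m_c-m_s)\langle\bar sc\rangle$ and
$q_\mu\langle\bar s\gamma^\mu\gamma_5c\rangle
=-(m_c+m_s)\langle\bar s\gamma_5c\rangle$, where $q$ is the momentum of the
lepton pair. Define
\[
 x=\frac{M-m}{m_c-m_s},\qquad K=\frac{M+m_*}{m_c+m_s}.
\]
Contracting eq.~(\ref{ff}) with $q$ gives $h_S=x(h_+-th_-/\rho)$ and
$h_P=K(\tilde h_+-\rho_*\tilde h_-)$. With eqs.~(\ref{list}) and (\ref{axial}),
these read
\begin{equation}
 h_S=x\left(h_+-\frac{t}{\rho}\,h_-\right),\qquad
 h_V=K(h_+-\rho_*h_-)+(4K+2)\,\zeta .
 \label{ward}
\end{equation}
After this substitution, eq.~(\ref{ode}) has the integrating factor
$(w-1)^{3/2}(w+1)^{K+1/2}$. The homogeneous solution is singular at $w=1$,
whereas $\zeta$ is finite there by eq.~(\ref{contract}). The solution is thus
unique:
\begin{equation}
\begin{split}
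 \zeta(w)&=\frac{1}{4(w-1)^{3/2}}\int_1^w\! du\,\sqrt{u-1}
   \left(\frac{u+1}{w+1}\right)^{K+1/2}J(u),\\
 J&=h_S-h_+-t\left[(K-1)h_+-K\rho_*h_-\right].
\end{split}
\label{solution}
\end{equation}
Equations (\ref{axial}), (\ref{ward}) and (\ref{solution}) are our main result.
They give every $B_c\to B_s^*$ form-factor in terms of $h_\pm$ and the two
quark masses. The range of $w$ for the $B_s^*$ lies inside that for the $B_s$,
so no extrapolation is needed.

At zero recoil $\zeta=(h_S-h_+)/6$, and
\begin{equation}
 \frac{h_{A_1}(1)}{h_+(1)}=\frac{1+2x}{3}.
 \label{zero}
\end{equation}
This provides a check. For equal masses and a static source, $x$ becomes the
derivative $\partial E/\partial m$ of the energy level with respect to the mass
of the bound particle. Equations (\ref{zero}) and (\ref{ward}) then give the
magnetic $g$-factor $\frac23(1+2\,\partial E/\partial m)$. This is the exact
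formula of Karshenboim, Lee and Milstein, found for the Coulomb field by
Breit~\cite{breit}. Our result extends it to unequal masses and finite recoil.

Equation (\ref{zero}) also shows what leading-order spin symmetry misses. For
$\chi=0$ one has $a_2=a_3=\zeta=0$, and so
\begin{equation}
 \tilde h_\pm=h_\pm,\qquad h_{A_1}=h_S=h_+-th_-,\qquad h_V=h_+-h_- .
 \label{hqss}
\end{equation}
This satisfies the vector Ward identity at $w=1$ only if
$m_c-m_s=M-m=0.91$~GeV. Any larger mass difference lowers $h_{A_1}(1)$.

We turn to the rates. With $t=\rho^2s^2$ for the $B_s$, the standard
expression~\cite{neubert} becomes
\begin{equation}
 \Gamma=\frac{2G_F^2|V_{cs}|^2}{3\pi^3}\,
 \frac{m^3(M-m)^5}{(M+m)^3}\,I,\qquad
 I=\int_0^1\!\frac{s^2\,ds}{(1-t)^5}\,W,
 \label{rate}
\end{equation}
where $W=s^2(h_+-\rho h_-)^2$. For the $B_s^*$ one replaces $m$, $\rho$, $I$
and $W$ by their starred counterparts, with
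\[
 W_*=h_L^2+2\,\frac{1-s^2}{1-t}\left(h_{A_1}^2+t\,h_V^2\right),\qquad
 h_L=\tilde h_+-\frac{t}{\rho_*}\,\tilde h_- .
\]
We take $M=6.2745$, $m=5.3669$ and $m_*=5.4154$~GeV. From the lattice
calculation~\cite{hpqcd} we use only the end-point values
$f_+(0)=f_0(0)=0.621$, $f_+(q^2_{max})=0.911$ and $f_0(q^2_{max})=0.817$.
Interpolating exponentially in $y=t/\rho^2$, we have
\begin{equation}
\begin{split}
 h_+-\rho h_-&=\sqrt{1-\rho^2}\,f_+=0.9082\,e^{-0.3832\,y},\\
 h_+-y\rho h_-&=(1-t)f_0/\sqrt{1-\rho^2}=0.8195\,e^{-0.2804\,y}.
\end{split}
\label{input}
\end{equation}
The integrands are smooth and even in $s$. We evaluate them at the three
positive nodes of the seven-point Gauss rule, which is exact through $s^{12}$.

This input can be checked in two ways. First, it gives $I=0.0988$. With the
values $|V_{cs}|=0.987$ and $\tau_{B_c}=0.510$~ps of Ref.~\cite{cdl}, this
means $Br(B_c\to B_s\ell\nu)=1.32\%$. Second, inserting it in eq.~(\ref{hqss})
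gives $I_*=0.310$ and $Br(B_c\to B_s^*\ell\nu)=3.19\%$. Reference~\cite{cdl},
which uses the full lattice fit, finds $1.31(4)\%$ and $3.2(1)\%$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s^2$ & weight & $h_{A_1}$ & $h_L$ & $h_V$\\
\hline
0.165 & 0.0632 & $0.264+0.521x$ & $0.259+0.532x$ & $1.64+3.37x$\\
0.550 & 0.1561 & $0.244+0.465x$ & $0.228+0.500x$ & $1.27+3.17x$\\
0.901 & 0.1195 & $0.228+0.419x$ & $0.202+0.472x$ & $0.99+3.00x$\\
\hline
\end{tabular}
\end{center}
\caption{\em The $B_c\to B_s^*$ form-factors at the quadrature nodes, for
$m_c+m_s=2.0$~GeV. The weights include the factor $s^2/(1-t)^5$.}
\label{tab:ff}
\end{table}

The solution (\ref{solution}) is linear in $x$, and leads to the form-factors
of Table~\ref{tab:ff}. From these, $I_*=0.0353+0.1465x+0.1531x^2$, so that
\begin{equation}
 R\equiv\frac{\Gamma(B_c\to B_s^*\ell\nu)}{\Gamma(B_c\to B_s\ell\nu)}
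 =0.771\,\frac{I_*}{I}=0.276+1.144\,x+1.195\,x^2 .
 \label{R}
\end{equation}
The $h_V^2$ term supplies under 4\% of $R$, and a 20\% change in $m_c+m_s$
moves $R$ by about 2\% or less. The axial Ward identity, which a scalar
confining potential would modify, is therefore of little weight in the rate.
The whole class of spectator models is in effect described by the single number
$m_c-m_s$. Table~\ref{tab:rates} lists the results. The lattice errors, about
2\% on each input, have not been propagated; their common part cancels in $R$.
Another large departure from spin symmetry is in $h_V/h_{A_1}$ at zero recoil,
which is $6.5$ for all four mass differences, against $2.4$ from
eq.~(\ref{hqss}).

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m_c-m_s$ (GeV) & $h_{A_1}(1)/h_+(1)$ & $R$ & $Br(B_s^*\ell\nu)$ &
${\cal B}$ & $\langle E_1\rangle$ (MeV)\\
\hline
1.0 & 0.94 & 2.30 & 3.02\% & 4.3\% & 431\\
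1.2 & 0.84 & 1.82 & 2.40\% & 3.7\% & 434\\
1.4 & 0.77 & 1.52 & 2.00\% & 3.3\% & 437\\
1.5 & 0.74 & 1.41 & 1.85\% & 3.2\% & 439\\
\hline
spin symmetry & 1 & 2.42 & 3.19\% & 4.5\% & 446\\
\hline
\end{tabular}
\end{center}
\caption{\em Predictions of the spectator approximation for $m_c+m_s=2.0$~GeV,
compared with those of eq.~(\protect\ref{hqss}). The last column is the mean
energy of the primary lepton in the $B_s$ rest frame.}
\label{tab:rates}
\end{table}

The quark masses here are effective ones, because eq.~(\ref{spec}) does not
specify the scale at which $\bar sc$ is normalized. Those of Ref.~\cite{ckm}
have $m_c-m_s=1.0$ and $1.15$~GeV. An independent estimate comes from
$\Lambda_c\to\Lambda$, where the spectator is a spinless $ud$ pair and the same
matrix (\ref{replace}) stands between two Dirac spinors. With the baryon masses
in $\rho$ and $x$, the helicity form-factors are $f_0=h_+-th_-/\rho$,
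$g_+=\tilde h_+-t\tilde h_-/\rho$ and $g_\perp=h_{A_1}$.
Equations~(\ref{axial}) and (\ref{ward}) then predict
\[
 (g_++2g_\perp)/f_0=1+2x\qquad\mbox{at every }q^2 .
\]
The nominal lattice fit of Meinel~\cite{meinel} gives $2.55$ at $q^2_{max}$,
with an error of about $0.10$ if correlations are ignored, and $2.71$ at
$q^2=0$. The ratio is thus constant to 6\% over a range in which $f_0$ grows by
60\%. The two values correspond to $m_c-m_s=1.51$ and $1.37$~GeV. If this
parameter carries over from the baryon to the meson, which is a further
assumption, then $Br(B_c\to B_s^*\ell\nu)$ is close to $1.9\%$. That is some
40\% below the prediction of Ref.~\cite{cdl}.

We stress that our relations are exact in the spectator approximation, and not
in QCD. They omit the hyperfine distortion of the wave functions, of order
$1/m_b$, and gluon exchange between the $c$ and the $s$. For free quarks at
zero recoil the latter multiplies $h_{A_1}/h_+$ by
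$1-2\alpha_s/3\pi$~\cite{neubert}. This lowers $R$ further, and in
eq.~(\ref{zero}) it imitates an increase of about $0.15$~GeV in $m_c-m_s$. Such
non-spectator effects are what eq.~(\ref{null}) would expose.

It remains to ask whether the dilepton signal can distinguish the rows of
Table~\ref{tab:rates}. In the benchmark of Ref.~\cite{ckm} there are
$8000\,{\cal B}$ signal events. Against these stand $78500$ events from
$B^0\to D_s^{(*)}D^{(*)-}$, with $D^-\to K^{(*)0}\ell^-\bar\nu$ and a second
lepton from the kaon. Removing them by $m_{\ell\ell}>1.6$~GeV leaves
$910\,{\cal B}$ events, which is only 30--40 for our values of ${\cal B}$.

Most of this loss can be avoided. The kaon that accompanies an $\ell^-$ is born
as a $K^0$. By the $\Delta S=\Delta Q$ rule, it can give a second $\ell^-$ only
after oscillating. Let $\lambda_{S,L}=m_{S,L}-i\Gamma_{S,L}/2$, and let
$\Gamma_{sl}$ be the semileptonic width of the $K_L$. Neglecting CP violation,
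the probability of a like-sign lepton before proper time $\tau_0$ is
\begin{equation}
 P=\frac{\Gamma_{sl}}{4}\int_0^{\tau_0}\! d\tau
 \left|e^{-i\lambda_S\tau}-e^{-i\lambda_L\tau}\right|^2
 \le\frac{\Gamma_{sl}}{12}\,|\lambda_S-\lambda_L|^2\,\tau_0^3 ,
 \label{kaon}
\end{equation}
since $|e^a-e^b|\le|a-b|$ when neither $a$ nor $b$ has a positive real part.
With $\Gamma_{sl}=1.32\times10^{-5}$~ps$^{-1}$ and
$|\lambda_S-\lambda_L|^2=5.9\times10^{-5}$~ps$^{-2}$~\cite{pdg}, this is
$P\le6.5\times10^{-11}(\tau_0/{\rm ps})^3$.

Suppose that identified leptons have energies above 3~GeV, and that the
tracking in a forward detector certifies each to have been produced within 5~cm
of the primary vertex. A parent kaon then has momentum above $2.95$~GeV, so
that $\tau_0\simeq28$~ps and $P<1.5\times10^{-6}$. Reference~\cite{ckm} counts
$K_L$ decays at all times, for which the like-sign probability is
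$\frac12\times0.65\times\frac12=0.16$. Its $78500$ events therefore fall to
fewer than one. A signal event in which the $B_c$ and $B_s$ have
$\beta\gamma\le20$ fails the requirement only if their two proper times add up
to more than $T=8.3$~ps. The probability of this is below
$\tau_{B_s}e^{-T/\tau_{B_s}}/(\tau_{B_s}-\tau_{B_c})$, which is less than 1\%.

The sample free of these backgrounds is thus nearly nine times larger. In the
same benchmark, spin symmetry predicts 360 events and $m_c-m_s=1.4$~GeV
predicts about 265. The difference is five statistical standard deviations,
where the mass cut would give $1.7$. The $B_c$ yield can be normalized to
$B_c\to J/\psi\,\ell\nu$, as suggested in Ref.~\cite{hpqcd}. This comparison
concerns only the backgrounds and efficiencies of Ref.~\cite{ckm}. Accidental
leptons, and the loss of soft leptons to $p_T$ cuts~\cite{ckm2}, need a
detector study that we have not made.

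Keeping the whole $m_{\ell\ell}$ spectrum also gives an observable that needs
neither the $B_c$ yield nor the soft photon from the $B_s^*$. Let $E_1$ and
$E_2$ be the energies of the primary and secondary leptons in the $B_s$ rest
frame. The $B_s$ has no spin, so its decay is isotropic and independent of how
it was made. After correction for acceptance, therefore,
\begin{equation}
 \langle m_{\ell\ell}^2\rangle=2\,\langle E_1\rangle\langle E_2\rangle ,
\end{equation}
and $\langle E_2\rangle$ can be taken from ordinary $B_s$ decays. For a
directly produced $B_s$, the mean of $E_1$ at fixed $w$ is $(Mw-m)/2$. For a
$B_s^*$, the helicity amplitudes proportional to $h_{A_1}\pm\sqrt t\,h_V$ send
the lepton out with mean cosine $\mp\frac12$ in the $\ell\nu$ rest frame, so
the mean is\footnote{The photon is emitted symmetrically. The average
four-velocity of the $B_s$ is thus that of the $B_s^*$, to four parts in
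$10^5$.}
\[
 \frac{Mw-m_*}{2}-M(w-1)\,\frac{1-s^2}{1-t}\,\frac{h_{A_1}h_V}{W_*}.
\]
Averaging with eq.~(\ref{rate}) gives 480~MeV for the $B_s$. For the $B_s^*$ it
gives 409~MeV, almost independently of $x$, against 432~MeV from spin symmetry.
The combined values are in Table~\ref{tab:rates}. The $h_V$ term is nearly
proportional to $1/(m_c+m_s)$. A measurement at the per cent level would
therefore probe the sum of the quark masses, while ${\cal B}$ probes their
difference.

In conclusion, the spectator approximation can be tested in $B_c$ decay without
choosing a model. Given the $B_c\to B_s$ form-factors and the quark masses, it
fixes $B_c\to B_s^*$ completely, and it imposes the two parameter-free
relations (\ref{null}). Leading-order spin symmetry is a special case of
eq.~(\ref{spec}), and for $m_c-m_s=1.0$--$1.5$~GeV the terms it omits lower the
$B_s^*$ rate by 5--42\%. The kaon backgrounds to the like-sign dilepton signal
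can be removed at almost no cost in events, which triples its statistical
sensitivity to this reduction.

\end{document}
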